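\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bQ}{\overline{{\mathbb Q}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\fS}{\mathsf{s}}
\newcommand{\GL}{{\rm GL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
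\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}

\title{\bf Motives, Periods, and Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deligne and Raghuram gave a group-theoretic criterion which suffices for the ratio $c^+(M)/c^-(M)$ of the two periods of a motive to be algebraic. We prove an unconditional converse in families. If the criterion holds for the monodromy group, the ratio is locally constant. If it fails, then on a curve at most $(\delta h)^\kappa$ parameters of logarithmic height at most $h$ generate, together with the ratio, a field of degree at most $\delta$; and over an open subset of a projective space, the ratio is transcendental or of degree greater than $H^c$ at almost all rational parameters of height $H$. For families with maximal monodromy the criterion thus becomes necessary and sufficient. Examples include hypersurfaces, hyperelliptic curves, and functorial transfers of their motives.
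\end{abstract}

\maketitle

{\tiny \tableofcontents}

\section{Introduction}

Ratios of successive critical values are known to be algebraic for several classes of automorphic $L$-functions; a basic reference is Harder and Raghuram \cite{HR}. For a motive $M$ over $\Q$ with coefficients in a number field $E$, Deligne's conjecture \cite{D79} expresses such a ratio through the ratio of periods
$$
c^+(M)/c^-(M)\ \in\ (E\otimes\C)^*/E^*.
$$

Extending an argument of Yoshida \cite{Yo}, Deligne and Raghuram found a sufficient condition for the latter to be algebraic. Suppose that $M$ has vanishing middle Hodge number. Let $G\subset\GL_E(M_{\rm B})$ be the group respecting a multilinear structure on $M$. Let $Z(\sF_\infty)$ be the centralizer in $G$ of the Frobenius at infinity, and $\chi_E^\pm$ the determinants over $E$ of its action on the eigenspaces $M^\pm$. Their criterion is
\begin{equation}\tag{DR}\label{DR}
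\chi_E^+=\chi_E^-\quad\text{on the identity component } Z(\sF_\infty)^0 .
\end{equation}
It implies that $c^+(M)/c^-(M)\in (E\otimes K_0)^*$, for a number field $K_0$ whose degree is at most the number of components of $G$ \cite[Thm.\,2.6.1]{DR}. The theorem is silent when \eqref{DR} fails. In that case one expects the ratio to be transcendental, provided $G$ is as small as possible; this is an instance of Grothendieck's period conjecture \cite[2.7.3]{DR}.

\smallskip

We prove here a converse in algebraic families, for motives of any rank and weight, without assuming any conjecture. The group to test is the connected monodromy group $\Gamma$. On each connected component of the real points of the base there is a dichotomy.
\begin{itemize}
\item If $\Gamma$ satisfies \eqref{DR}, then $c^+(M_t)/c^-(M_t)$ does not depend on $t$.
\item If it does not, the ratio is almost never algebraic of moderate degree. Over a curve, at most $(\delta h)^\kappa$ parameters $t$ of logarithmic height at most $h$ generate, together with the ratio, a field of degree at most $\delta$. Over an open subset of $\PP^s$, the ratio is transcendental or of degree greater than $H(t)^c$ for all rational $t$ outside a set of density zero, $H$ being the multiplicative height.
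\end{itemize}
Here $\kappa,c>0$ depend only on the family. The bound for curves is best possible apart from the value of $\kappa$. When $\Gamma$ is the derived group of a reductive $G^0$, the dichotomy is governed by \eqref{DR} for $G$ itself, so the sufficient condition of \cite{DR} is also necessary. For instance, $c^+\neq c^-$ for almost all quintic threefolds over $\Q$.

\smallskip

This falls short of the full converse: we do not prove that the ratio is transcendental, and we cannot treat a motive prescribed in advance. Wherever the period conjecture is available it gives both. Some recent preprints invoke announced cases of that conjecture (see for instance \cite{ann}); we have not examined those announcements and do not use them. For abstract systems of realizations, which is the generality of \cite[Thm.\,2.6.1]{DR}, the converse is false; see \ref{sec:abstract}.

\smallskip

The closest earlier results are of two kinds. The $G$-function method of Bombieri \cite{Bo} and Andr\'e \cite{An89} excludes relations at parameters very close to a fixed centre. Baldi, Binyamini and Urbanik \cite{BBU} have used it to produce algebraic fibres whose periods satisfy no exceptional relation of a given degree. We use no centre, and the degree of the field may grow as a power of $H$. Point counting on foliations \cite{Bi} gives bounds that are polynomial in the degree and the logarithmic height, but it would require a bound on the height of the ratio itself. We require none.

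\smallskip

In Sect.\,\ref{sec:main} we state the main result, Thm.\,\ref{thm:main} and Cor.\,\ref{cor:iff}, and reduce it to a count of exceptional relations among periods. That count is proved in Sect.\,\ref{sec:count}. The proof uses Laurent's interpolation determinants \cite{La}, Shidlovsky's lemma at several points \cite{BB}, Harder--Narasimhan filtrations as in Faltings and W\"ustholz \cite{FW}, and an average over conjugates in the spirit of Wirsing \cite{Wi}. Degrees of widely different sizes go back to Dyson \cite{Dy} and Roth. The idea of using many such degrees to make the analytic saving in a determinant exponentially large comes from \cite{OA}. Sect.\,\ref{sec:examples} is devoted to examples.

\medskip
\section{The main theorem on families of motives}
\label{sec:main}

All number fields, other than the coefficient field $E$, are subfields of $\C$. We fix a smooth connected variety $S$ over $\Q$ of dimension $s\geq1$, embedded in a projective space. We write $h(t)$ for the absolute logarithmic Weil height of $t\in S(\bQ)$, and $H(t)=e^{h(t)}$.

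\subsection{Families and their monodromy}

By a {\it family of motives} $\cM$ on $S$ we mean a direct factor of $R^if_*(j)$, with $f:\cX\to S$ smooth and projective. It is cut out by an idempotent of the local system $R^if_*\Q(j)$ on $S(\C)$ and an idempotent of the filtered bundle with connection $H^i_{\rm dR}(\cX/S)(j)$, which correspond under the comparison isomorphism. Coefficients in $E$ are given by pairs of endomorphisms of the same kind. The fibre $M_t$ at $t\in S(\Q)$ is a Betti--de Rham system of realizations in the sense of \cite[2.1]{DR}.

Let $\Gamma=\Gamma_t\subset\GL(M_{t,\rm B})$ be the identity component of the Zariski closure of the monodromy group. It is semisimple \cite[4.2.9]{D71}. For real $t$ it is normalized by $\sF_\infty$, because complex conjugation acts on $\pi_1(S(\C),t)$. The triple $(M_{t,\rm B},\sF_\infty,\Gamma_t)$ is locally constant on $S(\R)$. The following lemma is well known.

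\begin{lem}\label{lem:fixed}
The Lie algebra of $\Gamma_t$ is a Hodge substructure of $\End(M_{t,\rm B})$. Along a path in $S(\C)$, in a flat trivialization, the Hodge decomposition stays in one orbit of $\Gamma(\C)$.
\end{lem}

\begin{proof}
Let $\Theta_t$ act by $p$ on $M_t^{p,q}$. By the theorem of the fixed part \cite[7.22]{Sc}, applied on a finite \'etale cover, $\Theta_t$ preserves each space of $\Gamma$-invariant tensors and acts on it independently of $t$. As $\Gamma$ is reductive, $\Lie\Gamma$ is the annihilator of these tensors. Hence $\Lie\Gamma_\C$ is stable under ${\rm ad}\,\Theta_t$ and contains the derivative $\dot\Theta_t$ along the path. That derivative lies in the image of the semisimple operator ${\rm ad}\,\Theta_t$. So $\dot\Theta_t=[\xi_t,\Theta_t]$ with $\xi_t\in\Lie\Gamma_\C$ varying smoothly, and one integrates this equation.
\end{proof}

\subsection{The ratio of the two periods}

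Suppose that $\cM$ has coefficients in $E$ and vanishing middle Hodge number. Let $t\in S(\R)$, and put $M=M_{t,\rm B}$ and $\cF=\bigoplus_{p>q}M^{p,q}$. Define $r(t)\in(E\otimes\C)^*/E^*$ to be the determinant, in $E$-bases of $M^\pm$, of
$$
M^+\otimes\C\ \xrightarrow{\ \sim\ }\ (M\otimes\C)/\cF\ \xleftarrow{\ \sim\ }\ M^-\otimes\C .
$$
For $t\in S(\Q)$ one has $r(t)=c^+(M_t)/c^-(M_t)$. For algebraic $t$, it is the corresponding ratio at the given real place of $\Q(t)$. The {\it degree} of $r(t)$ is the least degree of a number field $K$ with $r(t)\in(E\otimes K)^*$. If there is no such field, we call $r(t)$ transcendental and give it degree $\infty$.

With the bases fixed, the same formula defines $r(\cF')$ for any $E\otimes\C$-submodule $\cF'$ complementary to both $M^\pm\otimes\C$. This is a regular function, defined over $\Q$, on an open subset of a Grassmannian. For $E$-linear $g$ commuting with $\sF_\infty$,
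\begin{equation}\label{eqn:equiv}
r(g^{-1}\cF')\ =\ \chi^+_E(g)\,\chi_E^-(g)^{-1}\,r(\cF').
\end{equation}
Condition \eqref{DR} makes sense for any algebraic subgroup $G\subset\GL_E(M)$, defined over $\Q$ and normalized by $\sF_\infty$. Parts (b) and (c) below are the argument of \cite[2.6]{DR}, read in the Betti realization.

\begin{lem}\label{lem:DR}
Let $G$ be such a group.
\begin{enumerate}
\item[(a)] $G$ satisfies \eqref{DR} if and only if $\tr_E(\sF_\infty\xi)=0$ for all $\xi\in\Lie G$.
\item[(b)] If $G$ satisfies \eqref{DR} and $\Lie G$ is a Hodge substructure of $\End(M)$, then $r$ is constant on the part of the orbit $G^0(\C)\cF$ where it is defined.
\item[(c)] If $G$ satisfies \eqref{DR} and contains the Mumford--Tate group of $M$, then $r(t)$ is algebraic.
\end{enumerate}
\end{lem}

\begin{proof}
If $\xi$ commutes with $\sF_\infty$, then $\tr_E(\sF_\infty\xi)$ is the value at $\xi$ of the differential of $\chi_E^+/\chi_E^-$. If $\xi$ anticommutes with $\sF_\infty$, the trace is zero. This proves (a).

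In (b), elements of $\Lie G_\C$ of type $(p,-p)$ with $p\geq0$ preserve $\cF$. An element $\xi$ of type $(-p,p)$ is congruent, modulo such an element, to $\xi+\sF_\infty\xi\sF_\infty$. So the orbit of $\cF$ under $Z(\sF_\infty)^0(\C)$ is dense in $G^0(\C)\cF$, and we apply \eqref{eqn:equiv}.

In (c), the cocharacter defining the Hodge filtration is conjugate in $G^0(\C)$ to one defined over $\bQ$. The orbit is therefore defined over $\bQ$, and the constant in (b) is attained at a $\bQ$-point.
\end{proof}

\subsection{A necessary and sufficient criterion}

Fix a connected component $C$ of $S(\R)$. Whether $\Gamma_t$ satisfies \eqref{DR} is independent of $t\in C$. For $\gamma\in(E\otimes\C)^*$, let $\Xi_\gamma(\delta,h)$ be the set of algebraic points $t\in C$ with $h(t)\leq h$ for which there is a number field $K$, depending on $t$, such that
$$
[K:\Q]\leq\delta,\qquad t\in S(K),\qquad r(t)\in\gamma\,(E\otimes K)^* .
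$$

\begin{thm}\label{thm:main}
Let $\cM$ be a family of motives on $S$ with coefficients in $E$ and vanishing middle Hodge number.
\begin{enumerate}
\item[(i)] If $\Gamma$ satisfies \eqref{DR} on $C$, then $r(t)$ is independent of $t\in C$.
\smallskip
\item[(ii)] If not, there are a dense open $S'\subset S$, a morphism $u:S'\to\A^{s-1}$ and a constant $\kappa$ such that, for all $\gamma$, all $\delta\geq1$ and all $h\geq2$, every fibre of $u$ contains at most $(\delta h)^\kappa$ points of $\Xi_\gamma(\delta,h)$. Moreover, for a suitable $\kappa$:
\begin{enumerate}
\item[(a)] if $S$ is a curve, then $\#\,\Xi_\gamma(\delta,h)\leq(\delta h)^\kappa$;
\item[(b)] if $S$ is open in $\PP^s$, then $\Xi_\gamma(\delta,\log H)$ contains $O\big(H^s(\delta\log H)^\kappa\big)$ rational points, uniformly in $\gamma$ and $\delta$.
\end{enumerate}
\end{enumerate}
\end{thm}

In case (b), the number of rational points of $C$ of height at most $H$ has the order of $H^{s+1}$. Taking $\gamma=1$ and $\delta=H^c$ with $c=1/(2\kappa)$, we obtain
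\begin{equation}\label{eqn:Hc}
\deg\big(c^+(M_t)/c^-(M_t)\big)\ >\ H(t)^c
\end{equation}
for all rational $t\in C$ outside a set of density zero.

\smallskip

Now fix $t_0\in C$, and a $\Q$-subgroup $G\subset\GL_E(M_{t_0,\rm B})$ which is normalized by $\sF_\infty$ and contains the Mumford--Tate group. For rational $t_0$, the groups $G(\fS)_{\rm B}$ of \cite[Thm.\,2.6.1]{DR} are of this kind. We say that the monodromy is {\it maximal in $G$} if $\Lie G$ is the sum of $\Lie\Gamma$ and of the centre of $\Lie G$. This holds, for example, when $G$ is the Mumford--Tate group at a Hodge generic point and some fibre over the same component of $S(\C)$ has complex multiplication \cite{An92}.

\begin{cor}\label{cor:iff}
Suppose that the monodromy is maximal in $G$. Then $G$ satisfies \eqref{DR} if and only if $\Gamma$ does. If $S$ is open in $\PP^s$, there is $c>0$ such that the following are equivalent:
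\begin{enumerate}
\item[(1)] $G$ satisfies \eqref{DR};
\item[(2)] $r(t)$ is algebraic and independent of $t\in C$;
\item[(3)] the rational $t\in C$ at which $c^+(M_t)/c^-(M_t)$ is algebraic of degree at most $H(t)^c$ have positive upper density.
\end{enumerate}
If $G=G(\fS)_{\rm B}$ is connected, they are also equivalent to the equality $c^+(M_t)=c^-(M_t)$ in $(E\otimes\C)^*/E^*$ for all rational $t\in C$.
\end{cor}

\begin{proof}
A central element $\xi$ of $\Lie G$ preserves the Hodge decomposition. So $\sF_\infty\xi$ exchanges $\cF$ and $\overline{\cF}$, and has trace zero. The first assertion follows from Lem.\,\ref{lem:DR}(a). Then (1) implies (2) by Thm.\,\ref{thm:main}(i) and Lem.\,\ref{lem:DR}(c), (2) clearly implies (3), and (3) implies (1) by \eqref{eqn:Hc}. If $G(\fS)_{\rm B}$ is connected, (1) gives $r(t_0)\in E^*$ by \cite[Thm.\,2.6.1(i)]{DR}, since $K_0=\Q$.
\end{proof}

\subsection{Exceptional relations among periods}

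In this subsection $\cM$ may be any finite direct sum of families. For $t\in S(K)$, let $\Omega_t$ be the matrix of the comparison isomorphism, in a $\Q$-basis of the Betti realization and a $K$-basis of the de Rham realization. Let $\gamma\in\C$. An {\it exceptional relation at $t$ over $K$} is a polynomial $P$ with coefficients in $K$ such that
$$
P(\Omega_t,\gamma)=0,\qquad P(\Omega_t\,g,\gamma)\neq0\ \text{ for some } g\in\Gamma_t(\C).
$$
The existence of such a relation of given degree does not depend on the bases.

\begin{thm}\label{thm:periods}
There are a dense open $S'\subset S$ and a morphism $u:S'\to\A^{s-1}$ with the following property. For each $a\geq1$ there is $\kappa$ such that, for all $\gamma\in\C$, $\delta\geq1$ and $h\geq2$, every fibre of $u$ contains at most $(\delta h)^\kappa$ points $t$ with $h(t)\leq h$ which admit an exceptional relation of degree at most $a$ over some field of degree at most $\delta$. If $S$ is open in $\PP^s$, one can take for $u$ the projection from a rational point.
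\end{thm}

This is proved in Sect.\,\ref{sec:count}.

\begin{proof}[Proof of Thm.\,\ref{thm:main}]
Part (i) follows from Lem.\,\ref{lem:fixed} and Lem.\,\ref{lem:DR}(b), applied along a path in $C$.

For (ii), choose $\iota:E\to\C$ such that the $\iota$-components $\chi^\pm_\iota$ of $\chi_E^\pm$ differ on the centralizer of $\sF_\infty$ in $\Gamma(\C)$. Let $t\in\Xi_\gamma(\delta,h)$, with field $K$. Then $r(t)_\iota=\beta\gamma_\iota$ with $\beta$ in $K'=\iota(E)K$, a field of degree at most $[E:\Q]\,\delta$. For an $E\otimes\C$-linear map $\Omega$ from the complexified Betti realization to the complexified de Rham realization, let $f^\pm(\Omega)$ be the determinant of the induced map between the $\iota$-components of $M^\pm$ and of $M_{t,\rm dR}/\cF$. We use the given bases of $M^\pm$ and a basis of the target defined over $K'$. Then $f^\pm$ are polynomials of degree $\frac12\dim_E M$ over $K'$.

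The polynomial $f^+-\beta\gamma_\iota f^-$ vanishes at $\Omega_t$. If $g\in\Gamma_t(\C)$ commutes with $\sF_\infty$, its value at $\Omega_tg$ is
$$
f^+(\Omega_t)\,\big(\chi^+_\iota(g)-\chi^-_\iota(g)\big),
$$
which is nonzero for some $g$. So it is an exceptional relation over $K'$, for the constant $\gamma_\iota$, and Thm.\,\ref{thm:periods} applies. In case (a), $u$ has only one fibre and $S\setminus S'$ is finite. In case (b), $u$ takes $O(H^s)$ values on the rational points of height at most $H$, and $O(H^s)$ of these points lie outside $S'$.
\end{proof}

\medskip
\section{Counting exceptional relations}
\label{sec:count}

\subsection{Linear differential systems}

Consider a system $Y'=AY$ with $A\in{\rm M}_n(\bQ(z))$. If $t\in\bQ$ is not a pole of $A$, let
$$
Y_t(z)=\sum_{k\geq0}A_k(t)(z-t)^k,\qquad A_0(t)=1,
$$
be the normalized fundamental solution. Let $B\geq2$. We say that $t$ has {\it size at most $B$} if $h(t)\leq B$ and the vector formed by all entries of $A_0(t),\dots,A_k(t)$ has height at most $Bk+o(k)$ as $k\to\infty$. A closed disc $\DD=\{|z-z_0|\leq R\}$ is {\it $B$-admissible} if it contains no pole of $A$ and $e^{-B}\leq R\leq e^B$. We write $\frac14\DD$ for the concentric disc of radius $R/4$. The connected monodromy group $G$, that is the identity component of the Zariski closure of the monodromy, acts on the space of solutions on $\DD$.

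\begin{thm}\label{thm:ode}
For each $n$ there is $\kappa(n)$ with the following property. Suppose that $G$ is semisimple, that $\DD$ is $B$-admissible, and that $y$ is any complex solution on $\DD$. Let $t_1,\dots,t_N\in\frac14\DD$ be distinct points of size at most $B$. Suppose that for each $i$ there is a linear form $P_i$ such that
\begin{enumerate}
\item[(1)] $A$, $t_i$ and $P_i$ are defined over a number field $K_i$ of degree at most $B$;
\item[(2)] $P_i(y(t_i))=0$, and $P_i((gy)(t_i))\neq0$ for some $g\in G$.
\end{enumerate}
Then $N\leq B^{\kappa(n)}$.
\end{thm}

Nothing is assumed about the heights of the $P_i$ or about the compositum of the $K_i$. We will attach two numbers $\cE_1\geq\cE_G$ to a family of spaces of solutions. A determinant shows that their ratio cannot be large when $N$ is large (Prop.\,\ref{prop:det}). On the other hand, condition (2) allows us to make the ratio as large as we wish by a tensor construction (Prop.\,\ref{prop:amp}).

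\begin{remark}\label{rem:size}
Suppose that the normalized fundamental solution of a second system has entries which are polynomials over $\Q$, of degree at most $D$, in those of $Y_t$. If $t$ has size at most $B$ for the first system, it has size at most $B(1+\log D)$ for the second. Indeed, a Taylor coefficient of order at most $k$ is a sum of $k^{O(1)}$ products of entries of $A_{k_1}(t),\dots,A_{k_D}(t)$ with $\sum k_a\leq k$. When the $k_a$ are arranged in decreasing order, $k_a\leq k/a$. One applies this at each place and sums.
\end{remark}

\subsection{The energy of a family of subspaces}
\label{sec:energy}

Let $W_1,\dots,W_N$ be subspaces of a finite-dimensional complex vector space $V$. Write $\av$ for the average over $i$, and put $\mu(F)=\av\dim(F\cap W_i)$. This function is supermodular:
$$
\mu(F+F')+\mu(F\cap F')\ \geq\ \mu(F)+\mu(F').
$$
Let $\cC$ be a set of subspaces which contains $0$ and $V$ and is closed under sums and intersections. Define
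$$
\Phi_\cC(x)=\max_{F\in\cC}\big(\mu(F)-x\dim F\big),\qquad \cE_\cC=\int_0^\infty\Phi_\cC(x)\,dx .
$$
We call $\cE_\cC$ the {\it energy}. The function $\Phi_\cC$ is decreasing and vanishes for $x\geq1$. We write $\Phi_G,\cE_G$ when $\cC$ consists of the subspaces stable under a group $G$, and $\Phi_1,\cE_1$ when it consists of all subspaces.

By supermodularity, for each $x\geq0$ there is a largest subspace $F(x)\in\cC$ attaining the maximum, and it decreases with $x$. Its values $0=F^0\subset F^1\subset\dots\subset F^l=V$ form the Harder--Narasimhan filtration. Put $m_\alpha=\dim F^\alpha/F^{\alpha-1}$, and let $x_\alpha$ be the largest $x$ with $F(x)=F^\alpha$. Both $F^{\alpha-1}$ and $F^\alpha$ attain the maximum at $x_\alpha$. Hence, for $F\in\cC$ between them,
\begin{equation}\label{eqn:ss}
\mu(F)-\mu(F^{\alpha-1})\ \leq\ x_\alpha\dim F/F^{\alpha-1},
\end{equation}
with equality for $F=F^\alpha$. It follows that $\Phi_\cC(x)=\sum m_\alpha\max(x_\alpha-x,0)$, and
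\begin{equation}\label{eqn:energy}
\cE_\cC\ =\ \frac12\sum_\alpha m_\alpha x_\alpha^2\ =\ \int_0^\infty x\dim F(x)\,dx .
\end{equation}

\subsection{An interpolation determinant}

In this subsection $Y'=AY$ is a system of rank $m$ over $\bQ(z)$, and $V$ is its space of solutions on a disc $\DD$ free of poles. We are given distinct algebraic points $t_1,\dots,t_N$ in $\frac14\DD$, and subspaces $W_i\subset V$ whose spaces of values $W_i(t_i)\subset\C^m$ are defined over $\bQ$. An integer $T$ will tend to infinity; implied constants may depend on everything except $T$.

For a row vector $p$ put $\nabla p=p'+pA$, so that $(\nabla p)\,v=(pv)'$ for $v\in V$. If $\cN\subset\bQ(z)^m$ is a subspace stable under $\nabla$, its annihilator in $V$ has dimension $m-\dim\cN$. Let $\cC$ be the set of these annihilators. It is closed under sums and intersections. Its members are stable under monodromy, so $\cE_\cC\leq\cE_G$.

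Consider the conditions that $pv$ vanish to order at least $T$ at $t_i$, for all $i$ and all $v\in W_i$. They define a subsheaf $\cK\subset\cO^m$ on $\PP^1_{\bQ}$, of colength $T\sum\dim W_i$. The next lemma is a form of Shidlovsky's lemma.

\begin{lem}\label{lem:shid}
Suppose that $\mu(F)\leq x\dim F$ for all $F\in\cC$. Then the polynomial vectors of degree at most $NTx+O(1)$ map onto $H^0(\cO^m/\cK)$.
\end{lem}

\begin{proof}
Write $\cK=\bigoplus\cO(-a_l)$ with $a_1\leq\dots\leq a_m$. Choose a polynomial $\pi\neq0$, vanishing at the $t_i$, such that $\pi A$ is polynomial. Then $\pi\nabla$ maps $\cK$ to $\cK(b)$ for some $b\geq0$ independent of $T$. Let $l_0$ be the largest index with $a_{l_0}-a_{l_0-1}>b$, or $l_0=1$ if there is none, and put $\cK'=\bigoplus_{l<l_0}\cO(-a_l)$. The map $\cK'\to(\cK/\cK')(b)$ induced by $\pi\nabla$ is $\cO$-linear, hence zero. So the generic fibre $\cN$ of $\cK'$ is stable under $\nabla$. Let $F\in\cC$ be its annihilator.

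The sheaf $\cK/\cK'$ embeds in the bundle $\cO^m/(\cO^m\cap\cN)$, which has degree $\geq0$. In a flat frame at $t_i$, this bundle is $\cO\otimes F^*$, and the subsheaf is defined by vanishing to order $T$ on $F\cap W_i$. The total colength is thus $NT\mu(F)$, and
$$
a_{l_0}\dim F\ \leq\ \sum_{l\geq l_0}a_l\ \leq\ NT\mu(F)\ \leq\ NTx\dim F .
$$
Therefore $a_m\leq NTx+mb$. Finally $H^1(\cK(e))=0$ for $e\geq a_m$.
\end{proof}

\begin{prop}\label{prop:det}
Suppose that $\DD$ is $B$-admissible, that the $t_i$ have size at most $B$, and that $A$, $t_i$, $W_i(t_i)$ are defined over a field $K_i$ of degree at most $B$. Then
$$
\cE_1\ \leq\ 18B^4\,\big(\cE_G+m/N\big).
$$
\end{prop}

\begin{proof}
{\it The determinant.} Let $F^\alpha,m_\alpha,x_\alpha$ be the data of Sect.\,\ref{sec:energy} for $\cC$, and let $\cN^\alpha$ have annihilator $F^\alpha$. Choose a basis $(p_b)$ of the module $\bQ[z]^m$, in blocks of sizes $m_\alpha$, such that the blocks of index $>\alpha$ form a basis of $\cN^\alpha\cap\bQ[z]^m$. The functions $p_bv$, for $b$ in block $\alpha$, identify $F^\alpha/F^{\alpha-1}$ with the space of solutions of a system without poles in $\DD$. By \eqref{eqn:ss}, Lem.\,\ref{lem:shid} applies to this system and to the images of the $W_i\cap F^\alpha$, with $x=x_\alpha$.

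Choose a basis of each $W_i$ which is adapted to $(F^\alpha)$ and takes algebraic values at $t_i$. Our rows are indexed by the triples $(i,v,k)$, with $v$ in that basis and $0\leq k<T$. There are $L\leq NTm$ rows, and $L_\alpha=NTm_\alpha x_\alpha$ of them belong to the step $\alpha$ of the filtration. A column is a vector $p=z^ep_b$. Its entry in row $(i,v,k)$ is the coefficient of $(z-t_i)^k$ in $pv$. By the lemma, we can choose $L_\alpha$ columns with $b$ in block $\alpha$ and $e\leq e_\alpha=NTx_\alpha+O(1)$, whose determinant $\Delta_\alpha$ on the rows of step $\alpha$ is nonzero. The resulting $L\times L$ matrix is block triangular, with determinant $\Delta=\prod\Delta_\alpha\neq0$. By \eqref{eqn:energy},
\begin{equation}\label{eqn:Lambda}
\Lambda:=\sum_\alpha L_\alpha e_\alpha\ =\ 2(NT)^2\cE_\cC+O(T).
\end{equation}

Let $K$ be a Galois number field, independent of $T$, which contains the $K_i$, the coefficients of the $p_b$ and the values $v(t_i)$. Sums over the places $\wp$ of $K$ are weighted by the local degrees divided by $[K:\Q]$. Thus the archimedean part of such a sum is an average over $\sigma\in\Gal(K/\Q)$. Let $\ell_{i,\wp}\geq0$ be the logarithm of the largest absolute value at $\wp$ of an entry of the $A_k(t_i)$, $k<T$. By hypothesis $\sum_\wp\ell_{i,\wp}\leq BT+o(T)$.

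\smallskip
{\it The finite places.} In $\Delta_\alpha$, the logarithm of the absolute value at $\wp$ of an entry in row $(i,v,k)$ is at most $e_\alpha\log^+|t_i|_\wp+\ell_{i,\wp}+c_\wp$. Here $c_\wp$ is independent of $T$ and is zero for almost all $\wp$. Hence
\begin{equation}\label{eqn:finite}
\sum_{\wp\nmid\infty}\log|\Delta|_\wp\ \leq\ B\Lambda+\sum_{\rm rows}\ \sum_{\wp\nmid\infty}\ell_{i,\wp}+O(T).
\end{equation}

\smallskip
{\it The archimedean places.} Fix $\sigma$, and let $I_\sigma$ be the set of $i$ such that $\sigma$ is the identity on $K_i$. All conjugates of the $t_i$ have modulus at most $\exp(B^2)$. So $1+|\sigma t_i|$ and $|z_0|+R$ are at most $\exp(2B^2)$. For $i\notin I_\sigma$ we use only the resulting bound $O(\exp(2B^2e+\ell_{i,\sigma}))$ for the entry of $\sigma\Delta$ in the column $z^ep_b$.

For $i\in I_\sigma$, the entries of $\sigma\Delta$ are the Taylor coefficients at $t_i$ of the functions $\sigma(p)\,v$, where $v$ again runs through a basis of $W_i$. Let $F_1(x)$ be the Harder--Narasimhan filtration relative to {\it all} subspaces of $V$. At the cost of a factor $\exp(O(T))$ we may suppose that these bases are adapted to it. Put $\zeta=(z-z_0)/R$ and $\zeta_i=\zeta(t_i)$, and expand
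$$
\sigma(p)\,v=\sum_{l\geq0}\phi_l(p,v)\,\zeta^l .
$$
The coefficient $\phi_l(p,v)$ is linear in $v$, and is $O(\exp(2B^2e))$ by Cauchy's inequality. Row $(i,v,k)$ is the sum over $l\geq k$ of the rows $(\phi_l(p,v))_p$, multiplied by $R^{-k}\binom lk\zeta_i^{\,l-k}$. As $|\zeta_i|\leq1/4$, this multiplier has modulus at most $(4/R)^k2^{-l}\leq \exp(2BT)\,2^{-l}$.

Expand $\sigma\Delta$ by multilinearity in the rows with $i\in I_\sigma$. A term assigns an integer $l$ to each of them. It vanishes unless, for each $l$, the vectors $v$ of the rows which receive $l$ are linearly independent. So in a nonzero term, for every subspace $F$ and every $d\geq1$, at most $d\dim F$ rows with $v\in F$ receive an integer smaller than $d$. Apply this to $F_{[d]}=F_1(Bd/(NT))$ and sum over $d$. The sum of the integers assigned is then at least
$$
\lambda_\sigma\ =\ \sum_{d\geq1}\Big(T\sum_{i\in I_\sigma}\dim(W_i\cap F_{[d]})-d\dim F_{[d]}\Big).
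$$
The sum of $2^{-\sum l}$ over the nonzero terms is consequently at most $2^{-\lambda_\sigma/2}(1-2^{-1/2})^{-L}$. We obtain
\begin{equation}\label{eqn:arch}
\log|\sigma\Delta|\ \leq\ -\frac{\log2}{2}\lambda_\sigma+2B^2\Lambda+2BLT+\sum_{\rm rows}\ell_{i,\sigma}+O(T\log T).
\end{equation}

\smallskip
{\it The average over conjugates.} Each $i$ belongs to $I_\sigma$ for a proportion $1/[K_i:\Q]\geq1/B$ of the $\sigma$, however large $K$ may be. The average of $\lambda_\sigma$ is therefore at least
$$
\frac{NT}{B}\sum_{d\geq1}\Phi_1\Big(\frac{Bd}{NT}\Big)\ =\ \Big(\frac{NT}{B}\Big)^2\cE_1+O(T).
$$
The product formula, with \eqref{eqn:finite} and \eqref{eqn:arch}, now gives
$$
\frac{\log2}{2}\Big(\frac{NT}{B}\Big)^2\cE_1\ \leq\ 3B^2\Lambda+3BLT+o(T^2).
$$
Use \eqref{eqn:Lambda}, $\cE_\cC\leq\cE_G$ and $2/\log2<3$, and let $T$ tend to infinity.
\end{proof}

\subsection{A common subspace increases the energy}

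\begin{lem}\label{lem:gain}
Let groups $G$ and $G'$ act on finite-dimensional complex vector spaces $V$ and $X$. Let $W_i\subset V$ and $X_i\subset X$ be subspaces, for $1\leq i\leq N$. Suppose that $U\subset\bigcap W_i$ has dimension at least $\theta\dim V$, where $0<\theta\leq 1$, and that for each $i$ there is $g_i\in G$ with $U\cap g_iW_i=0$. Then the family $(W_i\otimes X_i)$ in $V\otimes X$ satisfies
$$
\cE_{1\times G'}\ \geq\ (1+\theta^3/60)\,\cE_{G\times G'} .
$$
\end{lem}

\begin{proof}
Put $m=\dim V$, $m_0=\dim U$ and
$$
\varphi_x(J)=\av\dim\big(J\cap(W_i\otimes X_i)\big)-x\dim J .
$$
Let $\Psi(x)$, $X(x)$ and $\cE'$ be the function $\Phi_{G'}$, the largest maximizing subspace and the energy of the family $(X_i)$. Put $b(x)=\dim X(x)$.

Let $V'\subset V$. A complete flag in $V'$ filters any $G'$-stable $J\subset V'\otimes X$. The graded pieces $J_l$ are $G'$-stable subspaces of $X$, and $\dim(J\cap(V\otimes X_i))\leq\sum_l\dim(J_l\cap X_i)$. Hence
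\begin{equation}\label{eqn:flag}
\varphi_x(J)\ \leq\ \dim V'\cdot\Psi(x).
\end{equation}
In particular $\cE_{G\times G'}\leq m\cE'$.

Let $0<x\leq x'$, and denote by a bar images modulo $X(x')$ or $V\otimes X(x')$. By the maximizing property of $X(x')$, every $G'$-stable $J\subset\bar X$ has $\av\dim(J\cap\bar X_i)\leq x'\dim J$. The flag argument then gives
\begin{equation}\label{eqn:quot}
\av\dim\big(J\cap(V\otimes\bar X_i)\big)\ \leq\ x'\dim J\qquad\text{for $G'$-stable } J\subset V\otimes\bar X .
\end{equation}
For any $J\subset V\otimes X$, with $J^0=J\cap(V\otimes X(x'))$, we also have
\begin{equation}\label{eqn:exact}
\varphi_x(J)\ \leq\ \varphi_x(J^0)+\av\dim\big(\bar J\cap(W_i\otimes\bar X_i)\big)-x\dim\bar J .
\end{equation}

Let $F$ maximize $\varphi_x$ among the subspaces stable under $G\times G'$. By \eqref{eqn:quot} and \eqref{eqn:exact} with $x'=x$, we may suppose that $F\subset V\otimes X(x)$. From now on take $x'=(1+\epsilon)x$ with $\epsilon=\theta/4$. As $\varphi_x(F)\geq\varphi_x(F^0)$, \eqref{eqn:exact} shows that
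$$
\av\dim\big(\bar F\cap(W_i\otimes\bar X_i)\big)\ \geq\ x\dim\bar F .
$$
Since $\bar F$ is $G$-stable, $W_i$ may be replaced here by $g_iW_i$. The subspaces $g_iW_i\otimes\bar X_i$ and $U\otimes\bar X_i$ of $V\otimes\bar X_i$ are independent. So \eqref{eqn:quot} gives
\begin{equation}\label{eqn:small}
\av\dim\big(\bar F\cap(U\otimes\bar X_i)\big)\ \leq\ \epsilon x\dim\bar F\ \leq\ \epsilon xm\,\big(b(x)-b(x')\big).
\end{equation}

Put $I=F\cap(U\otimes X(x))$ and $\omega=\av\dim(\bar I\cap(U\otimes\bar X_i))$. By \eqref{eqn:quot}, $\omega\leq x'\dim\bar I$, whence $\omega-x\dim\bar I\leq\epsilon\omega$; and $\omega$ is bounded by \eqref{eqn:small}. Moreover $\varphi_x(I^0)=\varphi_{x'}(I^0)+\epsilon x\dim I^0$, and $I^0\subset U\otimes X(x')$. From \eqref{eqn:flag} and \eqref{eqn:exact} we get
$$
\varphi_x(I)\ \leq\ m_0\Psi(x')+\epsilon m_0\,x\,b(x')+\epsilon^2m\,x\,\big(b(x)-b(x')\big).
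$$
The subspace $F+U\otimes X(x)$ is $G'$-stable, and $\varphi_x(U\otimes X(x))=m_0\Psi(x)$. By supermodularity,
$$
\Phi_{1\times G'}(x)\ \geq\ \Phi_{G\times G'}(x)+m_0\Psi(x)-\varphi_x(I).
$$
Integrate over $x$, using $\int\Psi(x)\,dx=\int x\,b(x)\,dx=\cE'$. The result is
$$
\cE_{1\times G'}-\cE_{G\times G'}\ \geq\ \frac{\epsilon^2}{(1+\epsilon)^2}\big(m_0-\epsilon(2+\epsilon)m\big)\,\cE'\ \geq\ \frac{\theta^2}{25}\cdot\frac{7\theta}{16}\,m\cE' ,
$$
which is at least $(\theta^3/60)\,\cE_{G\times G'}$.
\end{proof}

\subsection{Symmetric powers of separated degrees}

Lem.\,\ref{lem:gain} can be iterated for a product of groups, but monodromy acts diagonally on a tensor product. We now show that the difference is negligible when the degrees of the factors are widely separated.

Let $V_0$ have dimension $n\geq2$, and let $G\subset\GL(V_0)$ be connected and semisimple. For a hyperplane $L\subset V_0$ and $\nu\geq1$, put
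$$
W_\nu(L)\ =\ L^\nu\cdot\Sym^{\nu-1}V_0\ \subset\ \Sym^{2\nu-1}V_0 .
$$
If a basis of $L$ is completed by a vector $v_0$, this is the span of the monomials of degree less than $\nu$ in $v_0$. The next statement plays the role of Dyson's lemma.

\begin{lem}\label{lem:dyson}
Let $V=V'\otimes\Sym^{2\nu-1}V_0\otimes V''$, where $V''$ is a tensor product of symmetric powers of $V_0$ of total degree $D''$. Let $W=W'\otimes W_\nu(L)\otimes W''$, with $W'\subset V'$ and $W''\subset V''$. Let $F\subset V$ be stable under $1\otimes g\otimes g$ for all $g\in G$. Then for $g\in G$ and $1\leq k\leq\nu$,
$$
\dim\big(F\cap(1\otimes1\otimes g)W\big)\ \geq\ \dim(F\cap W)-\Big(\frac k\nu+\frac{2n^3D''}{k}\Big)\dim V .
$$
\end{lem}

\begin{proof}
The unipotent elements form an irreducible subset of $G$ which contains $1$ and generates $G$. So the products of $\dim G$ of them contain a dense open set, and $g$ is a product of at most $2n^2$ elements $\exp(\xi)$ with $\xi\in\Lie G$ nilpotent. Replacing each $\xi$ by $\tau\xi$ gives a polynomial path $g(\tau)$ in $G$, of degree at most $2n^3$, with $g(0)=1$ and $g(1)=g$.

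Let $\widetilde W\supset W$ be obtained by allowing, in the middle factor, monomials of degree less than $\nu+k$ in $v_0$. The number of monomials of given degree in $v_0$ does not increase with that degree, so $\dim\widetilde W/W\leq(k/\nu)\dim V$. Consider
$$
\psi(\tau):\widetilde W\to V/F,\qquad v\mapsto(1\otimes1\otimes g(\tau))\,v ,
$$
and let $\rho$ be its generic rank. Its minors of size $\rho$ are polynomials of degree at most $2n^3D''\rho$.

Let $v\in F\cap W$. Since $g(\tau)\equiv1\bmod\tau$, the vector $(1\otimes g(\tau)\otimes1)v$ is congruent modulo $\tau^k$ to some $v(\tau)\in\widetilde W[\tau]$ with $v(0)=v$. The stability of $F$ gives $\psi(\tau)v(\tau)\equiv0\bmod\tau^k$. Thus, in a suitable basis of $\widetilde W\otimes\C[[\tau]]$, at least $\dim(F\cap W)$ columns of $\psi(\tau)$ are divisible by $\tau^k$. All minors of size $\rho$, in any basis, therefore vanish at $0$ to order at least $k(\rho-\dim\widetilde W+\dim(F\cap W))$. Comparing with their degree,
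$$
\dim\ker\psi(1)\ \geq\ \dim\widetilde W-\rho\ \geq\ \dim(F\cap W)-\frac{2n^3D''}{k}\dim V .
$$
It remains to intersect this kernel with $W$.
\end{proof}

Put $\theta=2^{1-n}$ and $\eta=\theta^3/60$. For an integer $j\geq1$ put
$$
Q=18\,n^3j\,2^{nj},\qquad \nu_a=Q^{2(j-a)},\qquad V=\bigotimes_{a=1}^j\Sym^{2\nu_a-1}V_0,\qquad m=\dim V.
$$
The total degree $D_j=\sum(2\nu_a-1)$ satisfies $\log D_j=O_n(j^2)$. The group $G$ acts diagonally on $V$.

\begin{prop}\label{prop:amp}
Let $L_1,\dots,L_N\subset V_0$ be hyperplanes which all contain a vector $y$, and none of which contains $Gy$. Then the subspaces $W_i=\bigotimes_a W_{\nu_a}(L_i)$ of $V$ satisfy
$$
\cE_1\ \geq\ \tfrac12\theta^jm,\qquad \cE_G\ \leq\ 2(1+\eta)^{-j}\,\cE_1 .
$$
\end{prop}

\begin{proof}
Put $U_\nu=y^\nu\cdot\Sym^{\nu-1}V_0$. It is contained in every $W_\nu(L_i)$, and
$$
\frac{\dim U_\nu}{\dim\Sym^{2\nu-1}V_0}\ =\ \prod_{l=0}^{n-2}\frac{\nu+l}{2\nu+l}\ \geq\ \theta .
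$$
The subspace $\bigotimes U_{\nu_a}$ shows that $\Phi_1(x)\geq(1-x)\theta^jm$ for $x\leq1$, whence the first inequality.

Choose $g_i\in G$ with $y\notin g_iL_i$. Taking $v_0=y$, we see that $U_\nu\cap g_iW_\nu(L_i)=0$. Apply Lem.\,\ref{lem:gain} to the factor of index $a$, with $X$ the product of the other factors and $G'=G^{a-1}$ acting on the first $a-1$ of them. Doing so for $a=1,\dots,j$ gives
\begin{equation}\label{eqn:product}
\cE_1\ \geq\ (1+\eta)^j\,\cE_{G^j}.
\end{equation}

Let $G_a\subset G^j$ be the subgroup on which the coordinates of index $\geq a$ are equal. Thus $G_1$ is the diagonal and $G_j=G^j$. Fix $a<j$, and define on all subspaces of $V$
$$
\mu^*(F)=\min_{\mathbf g\in G_{a+1}}\av\dim(F\cap\mathbf gW_i).
$$
The minimum is attained on a dense open subset of the connected group $G_{a+1}$. So $\mu^*$ is supermodular, and $\mu^*(F)-x\dim F$ has a largest maximizing subspace. As $\mu^*$ is invariant under $G_{a+1}$, that subspace is $G_{a+1}$-stable; and $\mu^*=\mu$ on stable subspaces. Hence $\mu^*(F)-x\dim F\leq\Phi_{G_{a+1}}(x)$ for every $F$.

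Now let $F$ be $G_a$-stable. Any element of $G_{a+1}$ is the product of an element of $G_a$ and an element $(1,\dots,1,g,\dots,g)$ with $g$ in the positions $>a$. Apply Lem.\,\ref{lem:dyson} with $\nu=\nu_a$, $k=\nu_a/Q$ and $D''\leq4\nu_a/Q^2$. It gives $\mu(F)\leq\mu^*(F)+9n^3m/Q$. Therefore $\Phi_{G_a}\leq\Phi_{G_{a+1}}+9n^3m/Q$. Sum over $a$ and integrate over $[0,1]$:
$$
\cE_G\ \leq\ \cE_{G^j}+\tfrac12\,2^{-nj}m\ \leq\ \cE_{G^j}+2^{-j}\cE_1 .
$$
With \eqref{eqn:product}, this proves the second inequality.
\end{proof}

\begin{proof}[Proof of Thm.\,\ref{thm:ode}]
We may suppose that $N\geq1$; then (2) forces $n\geq2$. Let $V_0$ be the space of solutions on $\DD$, and $L_i=\{v\in V_0:P_i(v(t_i))=0\}$. By (2), Prop.\,\ref{prop:amp} applies. The space $V$ is the space of solutions of the corresponding tensor product of symmetric powers of our system. The new system and $W_i(t_i)$ are defined over $K_i$. By Rem.\,\ref{rem:size}, the $t_i$ have size at most $B_j=B(1+\log D_j)$ for it. Prop.\,\ref{prop:det} gives
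$$
\cE_1\ \leq\ 36B_j^4(1+\eta)^{-j}\,\cE_1+18B_j^4\,m/N .
$$
Take the least $j$ with $(1+\eta)^j\geq72B_j^4$. As $\log D_j=O_n(j^2)$, we have $j=O_n(\log B)$. Then $\theta^jm/4\leq\cE_1/2\leq18B_j^4m/N$, so that
$$
N\ \leq\ 72B_j^4\,\theta^{-j}\ \leq\ 2^{nj}\ \leq\ B^{\kappa(n)}.
$$
\end{proof}

\subsection{Gauss--Manin connections}

We need the arithmetic growth condition for Gauss--Manin connections (compare \cite[Chap.\,V]{An89}), uniformly in parameters. We recall its proof by Dwork's Frobenius argument.

Let $(z,u)$ be coordinates on $\A^1\times\A^{s-1}$, and let $\cX$ be smooth and projective over $\mathcal R=\Z[z,u,1/q]$, with free de Rham cohomology modules. In a basis of such a module, the period matrix satisfies $\partial_z\Omega=A\Omega$, with $A$ a matrix over $\mathcal R$.

\begin{lem}\label{lem:GM}
Let $t=(z_1,u_1)$ be an algebraic point with $q(t)\neq0$. For the system $Y'=A(z,u_1)Y$, the point $z_1$ has size $O(1+h(t))$, with a constant independent of $t$.
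\end{lem}

\begin{proof}
Replacing $q$ by a power, we may suppose that $qA$ is a matrix over $\Z[z,u]$. Write $\partial_z^k\Omega/k!=A_k\Omega$ and $Q_k=q^kA_k$. Then
$$
(k+1)Q_{k+1}=q\,\partial_zQ_k-k(\partial_zq)\,Q_k+Q_k\,qA .
$$
So $k!\,Q_k$ is a matrix over $\Z[z,u]$, and $Q_k$ has degree $O(k)$ and coefficients of modulus $e^{O(k)}$. It suffices to show that $Q_0,\dots,Q_k$ have a common denominator $e^{O(k)}$. Primes $p>k$ do not occur in it. The finitely many primes dividing the content of $q$ contribute $e^{O(k)}$.

Let $p\leq k$ be another prime, and $d$ a bound for the relative dimension of $\cX$. Pull $\cX$ back by $z\mapsto z+\xi$, and use the Frobenius lift which raises $z,u,\xi$ to the $p$-th power; let $\phi$ be its restriction to the $p$-adic completion $\widehat{\mathcal R}$. Crystalline Frobenius is horizontal \cite{BO}. Its matrix $\Pi(\xi)$ has entries in $\widehat{\mathcal R}[[\xi]]$, and $p^d\,\Pi(0)^{-1}$ is integral by Poincar\'e duality. For $Y(\xi)=\sum A_l\xi^l$, horizontality means that
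$$
Y(\xi)=\Pi(\xi)\,Y^\phi(\xi^p)\,\Pi(0)^{-1}.
$$
By induction on $l\geq1$, the valuation of $A_l$ is at least $-d(1+\lfloor\log_pl\rfloor)$. So $p$ contributes at most $k^{2d}$ to the common denominator. There are $O(k/\log k)$ such primes.
\end{proof}

\begin{proof}[Proof of Thm.\,\ref{thm:periods}]
After shrinking $S$, which does not change $\Gamma$, there is a finite \'etale map from $S$ onto the complement of a hypersurface $\Sigma\subset\PP^s$. If $S$ is open in $\PP^s$, we take the identity. Push $\cM$ forward, and replace each summand by the whole $R^if_*(j)$ of which it is a direct factor. For $t\in S(K)$, the entries of $\Omega_t$ are $K$-linear combinations of those of the new period matrix. The new connected monodromy group acts on the summand $M_{t,\rm B}$ through $\Gamma_t$, surjectively. Exceptional relations therefore remain exceptional, and we may suppose that $S=\PP^s\setminus\Sigma$ and that $\cM$ is a sum of families $R^if_*(j)$.

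Choose a rational point $o\notin\Sigma$. A general line through $o$ is transversal to $\Sigma$. For such a line $\ell$, the map $\pi_1(\ell\setminus\Sigma)\to\pi_1(\PP^s\setminus\Sigma)$ is onto, by Zariski's theorem. Choose affine coordinates $(z,u)$ in which $u$ is the projection from $o$. Take $S'=\{q\neq0\}$, where $q\in\Z[z,u]$ is nonzero, vanishes on $\Sigma$ and on the lines through $o$ which are not transversal, and is such that Lem.\,\ref{lem:GM} applies. On every nonempty fibre of $u$, the connected monodromy group is then the semisimple group $\Gamma$.

Fix a fibre $u=u_1$ containing a point to be counted. Let $\Omega(z)$ be a local branch of the period matrix on it. The vector $y(z)$ of all monomials of degree at most $a$ in $\gamma$ and the entries of $\Omega(z)$ satisfies a system over $\Q(u_1)(z)$. The rank $n$ of this system depends only on $\cM$ and $a$. Its connected monodromy group is a quotient of $\Gamma$, acting on $y$ through $\Omega\mapsto\Omega g$. An exceptional relation of degree at most $a$ is thus a linear form as in condition (2) of Thm.\,\ref{thm:ode}.

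Put $B=c_1\delta h$, with $c_1$ large in terms of $\cM$ and $a$. By Lem.\,\ref{lem:GM} and Rem.\,\ref{rem:size}, the points $t=(z,u_1)$ to be counted have size at most $B$. By Liouville's inequality, their coordinates and $1/q(t)$ have modulus at most $e^{O(\delta h)}$. So we may suppose that $|z|\leq e^B$ and $\rho(z)\geq4e^{-B}$, where $\rho(z)$ is the minimum of $e^B$ and of the distance from $z$ to the roots of $q(\,\cdot\,,u_1)$.

Sort the points according to the power $R$ of $2$ for which $2R\leq\rho(z)<4R$. There are $O(B)$ values of $R$. The points with given $R$ lie within $4R$ of a root or of the origin. They are therefore covered by $O(1)$ discs of radius $R/4$ centred at such points, and the concentric discs of radius $R$ are $B$-admissible. On each of them choose a branch of $\Omega$ and apply Thm.\,\ref{thm:ode}. The number of points is $O(B^{\kappa(n)+1})$, uniformly in $u_1$ and $\gamma$. As $\delta h\geq2$, this is at most $(\delta h)^\kappa$ for a suitable $\kappa$.
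\end{proof}

\medskip
\section{Examples}
\label{sec:examples}

Except in Sect.\,\ref{sec:monomials}, the families are nonzero and have vanishing middle Hodge number.

\subsection{Symplectic and orthogonal motives}

Deligne and Raghuram prove that $c^+=c^-$ for symplectic and special orthogonal structures when the multiplier of $\sF_\infty$ is $1$ \cite[Thm.\,3.7.2]{DR}. This parity condition is necessary.

\begin{prop}\label{prop:sp}
Suppose that $\Gamma$ is the symplectic or special orthogonal group of a nondegenerate $E$-bilinear form, of which $\sF_\infty$ is a similitude with multiplier $\varepsilon=\pm1$. Then we are in case {\rm(i)} of Thm.\,\ref{thm:main} if $\varepsilon=1$, and in case {\rm(ii)} if $\varepsilon=-1$.
\end{prop}

\begin{proof}
The adjoint of $\sF_\infty$ is $\varepsilon\sF_\infty$. If $\varepsilon=1$, then $\sF_\infty$ is orthogonal to $\Lie\Gamma$ for the trace form. If $\varepsilon=-1$, then $\sF_\infty\in\Lie\Gamma$ and $\tr_E(\sF_\infty^2)\neq0$. Apply Lem.\,\ref{lem:DR}(a).
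\end{proof}

\subsubsection{\bf Hypersurfaces}
Fix an odd $w\geq1$ and $d\geq3$. Let $S$ be the space of smooth hypersurfaces $X\subset\PP^{w+1}$ of degree $d$, and let $M_X=H^w(X)$. Then $\Gamma$ is the symplectic group of the cup product \cite{Be}, and $\varepsilon=(-1)^w=-1$. As $S(\R)$ has finitely many components, there is $c>0$ such that, for all $X$ over $\Q$ outside a set of density zero, $c^+(M_X)/c^-(M_X)$ is transcendental or of degree greater than $H(X)^c$.

\subsubsection{\bf Hyperelliptic curves}
Let $f\in\Q[x]$ be squarefree of degree $2g\geq2$, and let $M_t$ be the $H^1$ of the curve $y^2=f(x)(x-t)$. Then $\Gamma={\rm Sp}_{2g}$ \cite[10.1.16]{KS}. So, for $H\geq e^2$, the ratio $c^+(M_t)/c^-(M_t)$ is algebraic of degree at most $\delta$ for at most $(\delta\log H)^\kappa$ rational $t$ of height at most $H$. Letting $\gamma$ vary, we also see that it takes any given value in $\C^*/\Q^*$ at most $(\log H)^\kappa$ times.

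\subsection{Functorial transfers}

Let $\cM$ have odd weight and coefficients in $\Q$, with $\Gamma={\rm Sp}_{2g}$ and $\varepsilon=-1$, as in the two examples above. The element $\lambda(x)$ which acts by $x^{\pm1}$ on $M^\pm$ lies in $\Gamma$. One has
$$
\frac{d}{dx}\Big|_{x=1}\ \sum_k\tr\big(\sF_\infty\lambda(x)\,\big|\,\wedge^kM\big)\,T^k\ =\ 2gT\,(1-T^2)^{g-1},
$$
because the sum is $(1+xT)^g(1-T/x)^g$. For the symmetric powers one finds $2gT(1-T^2)^{-g-1}$ in the same way. By Lem.\,\ref{lem:DR}(a), case (ii) of Thm.\,\ref{thm:main} holds for $\wedge^k\cM$ for every odd $k<2g$, and for $\Sym^k\cM$ for every odd $k$.

\subsection{Other monomials in the periods}
\label{sec:monomials}

Let $S$ be open in $\PP^s$, and let $\cM$ be a sum of families with coefficients in $E$ and arbitrary middle Hodge numbers. Let $m_1,\dots,m_b$ be monomials, with exponents in $\Z$, in the determinants $\delta_E$ of the comparison isomorphisms of the summands and in their periods $c^\pm_E$, where these are defined. As in \cite[2.7.1]{DR}, each $m_l$ determines a character $\varphi_l$ of the stabilizer $P$ of the Hodge filtration and a character $\chi_l$ of $Z(\sF_\infty)$. We take both groups inside $\Gamma_t(\C)$. We fix $\iota:E\to\C$ and pass to $\iota$-components. The following is a partial converse to \cite[Thm.\,2.7.2]{DR}.

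\begin{cor}
Fix $a\geq1$. Consider the rational points $t$ of height at most $H$ at which the characters $(\varphi_l,\chi_l)$ of $P\times Z(\sF_\infty)$ are multiplicatively independent. At all but $O(H^s(\delta\log H)^\kappa)$ of them, $m_1,\dots,m_b$ satisfy no nonzero polynomial equation of degree at most $a$ over any number field of degree at most $\delta$.
\end{cor}

\begin{proof}
We have $m_l=f_l(\Omega_t)$, with $f_l$ a quotient of products of determinants defined over $\iota(E)$, and $f_l(\Omega_t\,pz)=\varphi_l(p)\chi_l(z)\,m_l$. By independence, $(f_1,\dots,f_b)$ maps $\Omega_t\,P\,Z(\sF_\infty)$ onto $(\C^*)^b$. So an equation for the $m_l$ becomes, once denominators are cleared, an exceptional relation of bounded degree. Apply Thm.\,\ref{thm:periods}, and count as in Thm.\,\ref{thm:main}(ii)(b).
\end{proof}

\subsection{Limits of the converse}

\subsubsection{\bf The bound for curves}
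Take a family of elliptic curves over the $j$-line with $0$ and $1728$ removed, and $C=(1728,\infty)$. We are in case (ii). At $t=j(i\sqrt D)$, with $D\geq2$ an integer, $\cF$ is defined over $\Q(i\sqrt D)$, so $r(t)$ is quadratic. These points are distinct, and have degree and height $O(D)$. Hence $\#\,\Xi_1(\delta,\delta)\gg\delta$ for large $\delta$, and the bound in (ii)(a) cannot be replaced by a function of $\delta h$ growing more slowly than every power.

\subsubsection{\bf The factor $H^s$}
Let $N_t$ be the $H^1$ of the Legendre curve, and $N'_t$ that of its quadratic twist by $-1$. The twist changes the sign of $\sF_\infty$, so it inverts $r$. For $s\geq2$, the family $N_{t_1}\oplus N'_{t_2}$ on an open subset of $\A^s$ is in case (ii). Yet $r=1$ on the hyperplane $t_1=t_2$. So the factor $H^s$ in (ii)(b) is needed.

\subsubsection{\bf Abstract systems of realizations}
\label{sec:abstract}
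Let $N_{\rm B}=\Q e^+\oplus\Q e^-$ with $\sF_\infty e^\pm=\pm e^\pm$, and put $\omega=e^+-i\,2^{1/4}e^-$. With $N_{\rm dR}=\Q e^+\oplus\Q\omega$ and $\cF^1=\Q\omega$, this is a Betti--de Rham system of weight $1$, and $c^+(N)/c^-(N)=i\,2^{1/4}$. Thus $M=N^{\oplus4}$ has $c^+(M)=c^-(M)$ in $\C^*/\Q^*$. As $i\,2^{1/4}$ is not quadratic, the Mumford--Tate group of $M$ is $\GL_2$. For every multilinear structure $\fS$ on $M$, the Lie algebra of $G(\fS)_{\rm B}$ therefore contains $\sF_\infty$, and \eqref{DR} fails. Any converse must use the geometric origin of the motives. Its arithmetic consequences enter our proof through Lem.\,\ref{lem:GM}.

\end{document}
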